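\documentclass[11pt]{amsart}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\allowdisplaybreaks

\begin{document}

\title[Positive solutions to Schr\"odinger-Poisson systems]{Infinitely many positive solutions to nonlinear Schr\"odinger-Poisson systems under a local condition on the charge density}
\author{Claude}
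\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
-\Delta u+u+\rho(x)\phi u=u^p,\qquad -\Delta\phi=\rho(x)u^2,\qquad x\in\R^3,
\]
with $\rho$ nonnegative and locally bounded. For $p\in(2,3)$ we show that a scale-invariant condition on $\rho$ in one bounded region produces a positive solution with $k$ peaks for every large $k$. There is no small parameter, no symmetry, and no hypothesis on $\rho$ at infinity. The condition holds for every smooth positive $\rho$ of superlinear growth. It can also be achieved by a uniformly small change of $\rho$ in an arbitrarily small ball. The peaks fill a fixed region, with a density given by an obstacle problem. The range of $p$ is optimal up to its endpoints: for rapidly growing $\rho$ we prove a priori bounds on all positive solutions when $p\in(1,2)\cup(3,5)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
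This paper concerns positive solutions of
\begin{equation}\label{SP}
\left\{
\begin{array}{ll}
-\Delta u+u+\rho(x)\phi u=u^p,\qquad &x\in\R^3,\\
-\Delta\phi=\rho(x)u^2, &x\in\R^3,
\end{array}\right.
\end{equation}
where $p\in(1,5)$ and $\rho\geq0$ is locally bounded. In this mean field model a local attraction competes with the Coulomb repulsion, and $\rho$ modulates the charge carried by the density $u^2$. Put $G(x)=1/(4\pi|x|)$ and $\phi_u=G*(\rho u^2)$. The solutions are the nontrivial critical points of
\[
I(u)=\frac12\int_{\R^3}(|\nabla u|^2+u^2)+\frac14\int_{\R^3}\rho\phi_uu^2-\frac1{p+1}\int_{\R^3}u_+^{p+1}
\]
on the space $E(\R^3)=\{u\in H^1(\R^3):\int\rho\phi_uu^2<\infty\}$.

For constant $\rho$ and $p\in(2,5)$, Ruiz \cite{R} found a positive radial solution, and Ambrosetti and Ruiz \cite{AR} found infinitely many radial solutions. Nonradial densities vanishing at infinity are treated in \cite{CM,CV}. Mercuri and Tyler \cite{MT} studied the coercive case $\rho\to+\infty$ and the non-coercive case $\rho\to\rho_\infty>0$, and obtained a mountain pass solution and a least energy solution. For $p\in(2,3)$ they need the global inequality $(x,\nabla\rho)\geq b\rho$ with $b>-2(p-2)/(p-1)$. In the non-coercive case they also need a compactness condition: either $\rho\leq\rho_\infty$, or a strict inequality between the mountain pass level and that of the problem at infinity. They raise the question of multiplicity, in particular for $p\leq3$ \cite[Section 1.2, C]{MT}. For coercive $\rho$, Dutko, Mercuri and Tyler \cite{DMT} obtained infinitely many pairs of solutions if $p>3$, and also if $p\in(2,3]$ and $\rho$ is homogeneous. Their min-max scheme gives no information on the sign of the solutions.

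Infinitely many \emph{positive} solutions were constructed for radial coefficients with a prescribed expansion at infinity in \cite{DPV,LPY}, by the method of Wei and Yan \cite{WY}. For the nonlinear Schr\"odinger equation the symmetry assumption has been removed under various hypotheses, see \cite{AW,CPS,dPWY,MP}. In these works the peaks spread to infinity, and the behaviour of the coefficients at infinity is essential. The work closest to ours in mechanism is that of Ruiz and Vaira \cite{RV}. They showed that, in the semiclassical limit, the Coulomb repulsion can keep a fixed number of peaks apart inside the well of an external potential.

We show that for $p\in(2,3)$ the behaviour of $\rho$ at infinity can be disregarded altogether. Place $k$ peaks of width $\e$ and height $\e^{-2/(p-1)}$ in a fixed bounded region. They generate a potential of order $k\e^{3-4/(p-1)}$. This potential sustains peaks of width $\e$ if it is of order $\e^{-2}$, that is, if
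\begin{equation}\label{eps}
\e=\e_k=k^{-\frac{p-1}{5p-9}} .
\end{equation}
We have $k^{-1}\ll\e_k\ll k^{-1/3}$ exactly when $2<p<3$. The first inequality says that the self-interaction of a peak is weak. The second says that the peaks are much narrower than their mutual distances. They then behave as a gas of point charges, which a sufficiently steep wall of $\rho$ can confine.

\subsection{Main results}
Our hypothesis is the following.
\begin{itemize}
\item[(W)] There is a nonempty bounded open set $\Lambda$ such that $\rho$ is positive and of class $C^2$ in a neighbourhood of $\overline\Lambda$, and every nonnegative superharmonic function $\Psi$ on $\R^3$ with $\Psi\geq1/\rho$ in $\Lambda$ satisfies $\Psi>1/\rho$ on $\partial\Lambda$.
\end{itemize}
It is easy to check on balls. If $\rho$ is positive and $C^2$ near $\overline{B_{r_2}(x_0)}$, then (W) holds with $\Lambda=B_{r_2}(x_0)$ as soon as
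\begin{equation}\label{ball}
\frac1{r_2}\min_{|x-x_0|=r_2}\rho>\frac1{r_1}\max_{|x-x_0|=r_1}\rho\qquad\text{for some }r_1\in(0,r_2).
\end{equation}
Indeed, the minimum principle gives $\Psi(x)\geq r_1\big(|x-x_0|\max_{\partial B_{r_1}(x_0)}\rho\big)^{-1}$ for $|x-x_0|\geq r_1$.

Let $U$ be the positive radial solution in $H^1(\R^3)$ of $-\Delta U+U=U^p$, see \cite{K}, and set
\[
U_\omega(y)=\omega^{\frac1{p-1}}U(\sqrt\omega\,y),\qquad m=\int_{\R^3}U^2,\qquad s=\frac{5-p}{2(p-1)} .
\]
Let $\nu_\rho$ be the nonnegative measure on $\overline\Lambda$ which solves the obstacle problem
\begin{equation}\label{obst}
G*\nu_\rho\geq\frac1\rho\ \text{ on }\overline\Lambda,\qquad G*\nu_\rho=\frac1\rho\ \text{ on }\operatorname{supp}\nu_\rho .
\end{equation}
This is a weighted equilibrium measure, see \cite[Chapter 2]{S}. Its existence and uniqueness also follow from the proof below. We put
\[
\mu_\rho=\frac{\rho^{-1}\nu_\rho}{\int\rho^{-1}\dif\nu_\rho},\qquad \Omega=\Big(\frac{m}{\int\rho^{-1}\dif\nu_\rho}\Big)^{\frac1{2-s}} .
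\]

\begin{theorem}\label{T1}[{\bf Existence of $k$-peak solutions for $p\in(2,3)$}]
Let $p\in(2,3)$ and let $\rho\in L^\infty_{\rm loc}(\R^3)$ be nonnegative and satisfy {\rm(W)}. Then for every sufficiently large integer $k$, system \eqref{SP} has a solution $(u_k,\phi_{u_k})\in E(\R^3)\times D^{1,2}(\R^3)$ with positive components. Moreover, there are $\delta>0$ and points $x^k_1,\dots,x^k_k\in\Lambda$ such that, as $k\to\infty$,
\begin{enumerate}[(i)]
\item $|x_i^k-x_j^k|\geq\delta k^{-1/3}$ for $i\neq j$;
\item $\displaystyle\sup_{x\in\R^3}\Big|\e_k^{\frac2{p-1}}u_k(x)-\sum_{j=1}^kU_\Omega\Big(\frac{x-x_j^k}{\e_k}\Big)\Big|\to0$;
\item $\frac1k\sum_{j}\delta_{x_j^k}\to\mu_\rho$ weakly;
\item $\displaystyle I(u_k)=\Big(\frac{5p-9}{4(5-p)}\,m\,\Omega^s+o(1)\Big)k^{\frac{4(p-1)}{5p-9}}$.
\end{enumerate}
\end{theorem}

In the coercive case this answers the multiplicity question, with positive solutions, for all smooth positive densities of superlinear growth.

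\begin{corollary}\label{C1}[{\bf Coercive case}]
Let $p\in(2,3)$ and let $\rho\in C^2(\R^3)$ be positive, with $\rho(x)/|x|\to+\infty$ as $|x|\to+\infty$. Then \eqref{SP} has a sequence of positive solutions whose energies tend to $+\infty$.
\end{corollary}

\begin{proof}
Condition \eqref{ball} holds with $x_0=0$, $r_1=1$ and $r_2$ large.
\end{proof}

\begin{remark}
If $\rho=1+|x|^2$ and $\Lambda=B_2$, then $G*\nu_\rho$ equals $1/\rho$ in $B_1$ and $1/(2|x|)$ outside $B_1$. So the peaks fill the unit ball, with a density proportional to $(3-|x|^2)(1+|x|^2)^{-4}$.
\end{remark}

In \eqref{ball} the radii may be arbitrarily small and their ratio may be arbitrarily close to $1$. A low but steep wall around a tiny ball is therefore enough, and we obtain the following.

\begin{corollary}\label{C2}[{\bf Generic multiplicity without compactness conditions}]
Let $p\in(2,3)$ and let $\rho_0\in L^\infty_{\rm loc}(\R^3)$ be nonnegative. Suppose that $\rho_0$ is continuous and positive on the closure of a ball $B$. Let
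\[
\mathcal P=\{\rho=\rho_0+h:\ h\in C(\R^3),\ h=0\text{ outside }B,\ \rho>0\text{ on }\overline B\},
\]
with the uniform distance. The set of those $\rho\in\mathcal P$ for which \eqref{SP} has positive solutions of arbitrarily large energy is dense in $\mathcal P$. If $\rho_0$ is bounded, this set is residual, and \eqref{SP} has a positive solution for every $\rho$ in an open dense subset of $\mathcal P$.
\end{corollary}

These results cover densities with no limit at infinity. They also cover densities $\rho\geq\rho_\infty$ of any size, which lie on the opposite side of the compactness conditions of \cite{MT}. Our last theorem shows that the range of exponents cannot be enlarged, except possibly by its endpoints.

\begin{theorem}\label{T2}[{\bf A priori bounds for $p\notin[2,3]$}]
Let $\rho\in C^1(\R^3)$ be positive, with $\rho(x)\to+\infty$ as $|x|\to+\infty$. The positive solutions of \eqref{SP} in $E(\R^3)$ have uniformly bounded $H^1$ norm and Coulomb energy in each of the following cases:
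\begin{enumerate}[(i)]
\item $p\in(1,2)$;
\item $p\in(3,5)$, $|\nabla\rho|/\rho$ is bounded, and $\liminf_{|x|\to\infty}(x,\nabla\rho)/\rho>K_p$, where $K_p$ is a constant depending only on $p$.
\end{enumerate}
\end{theorem}

For instance, let $\rho=\exp\sqrt{1+|x|^2}$ and $p\in(1,5)\setminus\{2,3\}$. Then \eqref{SP} has positive solutions of arbitrarily large energy if and only if $2<p<3$.

\begin{remark}
The proof of Theorem \ref{T1} is a finite dimensional reduction, of the kind described in \cite{AM}. The Coulomb term is not a perturbation here, since it creates the whole linear potential felt by the peaks. Two ideas come from elsewhere. As in \cite{AW,CPS}, we compare configurations with $k-1$ and $k$ peaks instead of expanding the total energy. The peaks are then kept apart by an argument of Lieb for minimisers of the classical Coulomb gas, see \cite{RNS} and \cite[Lemma 25]{Le}.
\end{remark}

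\subsection{Related questions}
The following points are not settled here.

\smallskip\noindent{\bf A. Densities without a well.} Condition (W) fails if $\rho$ is constant, or if $\rho=(1+|x|^2)^{a/2}$ with $0<a\leq1$. We do not prove existence for every $\rho$ with a positive limit at infinity, nor multiplicity for every coercive $\rho$. We also do not classify the positive solutions for constant $\rho$. Our proof avoids that problem.

\smallskip\noindent{\bf B. The endpoints.} At $p=3$ the width of the peaks is comparable with their distance. At $p=2$ their self-interaction is of leading order. We do not know whether Theorem \ref{T1} survives in either case.

\smallskip\noindent{\bf C. Microscopic structure.} It would be interesting to know whether the peaks are locally arranged on a lattice, and how many solutions with $k$ peaks there are.

\subsection{Outline}
Section \ref{S2} collects facts about a single peak and a uniform version of (W). In Section \ref{S3} we define the reduced energy and compute the cost of adding one peak. In Section \ref{S4} we minimise the reduced energy and prove Theorem \ref{T1} and Corollary \ref{C2}. Theorem \ref{T2} is proved in Section \ref{S5}.

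\subsection{Notation}
\begin{itemize}
\item Integrals without a domain are over $\R^3$, and $D(f)=\iint G(y-z)f(y)f(z)\dif y\dif z$.
\item $\chi_0$ is a fixed smooth radial function with $0\leq\chi_0\leq1$, equal to $1$ in $B_1$ and supported in $B_2$. We set $Z^a(y)=y_a\chi_0(y)$ for $a=1,2,3$.
\item $O(k^{-\infty})$ means $O(k^{-N})$ for every $N$.
\item In Sections \ref{S2}--\ref{S4} we assume $p\in(2,3)$, so that $s\in(\frac12,\frac32)$, and we assume (W).
\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{A single peak}
By scaling and by the Nehari and Pohozaev identities,
\begin{equation}\label{Uid}
\int U_\omega^2=m\omega^{s-1},\qquad \int(|\nabla U_\omega|^2+\omega U_\omega^2)=\int U_\omega^{p+1}=\frac{2(p+1)}{5-p}\,m\omega^s .
\end{equation}
Let $Q_\omega(\xi)=\int|\nabla\xi|^2+(\omega-pU_\omega^{p-1})\xi^2$. It is known that the kernel of $Q_\omega$ is spanned by the functions $\partial_aU_\omega$. Moreover, $Q_\omega$ is coercive on the orthogonal complement of $U_\omega$ and of this kernel, for the scalar product $\int\nabla\xi\cdot\nabla\xi'+\omega\xi\xi'$; see \cite{K} and \cite[Lemma 8.6]{AM}. Since $U_\omega$ is radial and strictly decreasing,
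\begin{equation}\label{transv}
\int U_\omega Z^a=0,\qquad \int U_\omega\,\partial_bZ^a=c(\omega)\delta_{ab}\quad\text{with }c(\omega)>0 .
\end{equation}
Hence, uniformly for $\omega$ in a compact interval $\mathcal K\subset(0,\infty)$,
\begin{equation}\label{coer}
Q_\omega(\xi)\geq c\|\xi\|_{H^1}^2-C\Big(\int U_\omega^p\xi\Big)^2\qquad\text{if }\int\xi Z^a=0\text{ for }a=1,2,3 .
\end{equation}

We also need a peak which feels its own charge. Consider on $H^1_{\rm rad}(\R^3)$ the functional
\[
W\mapsto\frac12\int(|\nabla W|^2+\omega W^2)+\frac\lambda4D(W^2)-\frac1{p+1}\int W_+^{p+1}.
\]
It is of class $C^3$ because $p>2$. For $\lambda=0$, $U_\omega$ is a nondegenerate critical point. By the implicit function theorem, for $\omega\in\mathcal K$ and $|\lambda|\leq\lambda_0(\mathcal K)$ there is a critical point $W_{\omega,\lambda}$ which depends in a $C^2$ way on the parameters, with $W_{\omega,0}=U_\omega$. Elliptic estimates and the comparison principle show that $W_{\omega,\lambda}\to U_\omega$ in $H^2$ as $\lambda\to0$. They also show that, for small $\lambda\geq0$, $W_{\omega,\lambda}$ is positive and decays exponentially together with its gradient, uniformly in the parameters. We denote the critical value by $e(\omega,\lambda)$. It is a $C^2$ function, and
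\begin{equation}\label{emono}
\partial_\omega e(\omega,\lambda)=\frac12\int W_{\omega,\lambda}^2\geq c>0 .
\end{equation}

\subsection{A uniform version of (W)}

\begin{lemma}\label{Lwell}[{\bf Uniform confinement}]
There is $\theta>0$ with the following property. If $\Psi\geq0$ is superharmonic on $\R^3$ and $|\{x\in\Lambda:\rho\Psi<1-\theta\}|\leq\theta$, then $\rho\Psi\geq1+\theta$ at every point of $\overline\Lambda$ within distance $\theta$ of $\partial\Lambda$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Psi_n$ for $\theta=1/n$, and points $z_n\to z\in\partial\Lambda$ with $\rho(z_n)\Psi_n(z_n)<1+1/n$. Replacing $\Psi_n$ by its minimum with a large constant, we may assume that the sequence is bounded. A subsequence then converges in $L^1_{\rm loc}$ to a superharmonic function $\Psi\geq0$. We have $\Psi\geq1/\rho$ almost everywhere in $\Lambda$. The same holds everywhere in $\Lambda$, because $\Psi(x)$ is the limit of the means of $\Psi$ over $B_t(x)$ as $t\to0$. The mean of $\Psi_n$ over $B_t(z_n)$ is at most $\Psi_n(z_n)$. Letting $n\to\infty$ and then $t\to0$, we get $\Psi(z)\leq1/\rho(z)$, which contradicts (W).
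\end{proof}

\section{The variational setting: definition of the reduced energy}\label{S3}

Fix bounded open sets $\Lambda\Subset\Lambda_1\Subset\Lambda_2$ such that $\rho$ is positive and $C^2$ in a neighbourhood of $\overline\Lambda_2$, and fix $\delta>0$. \emph{In this section we assume that $\rho$ is bounded.} The constants $c,C,\gamma$, the terms $o(1)$ and $O(\cdot)$ as $k\to\infty$, and the lower bounds required of $k$ depend only on $p$, on $\delta$, on these sets, and on the restriction of $\rho$ to that neighbourhood. In particular they do not depend on $\sup\rho$, or on the configuration of peaks.

\subsection{Rescaling}
With $\e$ as in \eqref{eps}, let
\[
\kappa=\frac1{k\e}=\e^{\frac{4(p-2)}{p-1}},\qquad \ell=k^{-1/3},\qquad R=(\log k)^2 .
\]
Both $\kappa$ and $\e/\ell$ are negative powers of $k$. Write $u(x)=\e^{-2/(p-1)}v(x/\e)$ and $\rho_\e(y)=\rho(\e y)$. Then \eqref{SP} becomes
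\begin{equation}\label{res}
-\Delta v+V_vv=v_+^p,\qquad V_v=\e^2+\rho_\e\psi_v,\qquad\psi_v=\kappa\,G*(\rho_\e v^2).
\end{equation}
We have $I(u)=\e^{-2s}J(v)$, where
\[
J(v)=\frac12\int(|\nabla v|^2+\e^2v^2)+\frac\kappa4D(\rho_\e v^2)-\frac1{p+1}\int v_+^{p+1}.
\]
The functional $J$ is of class $C^2$ on $H^1(\R^3)$, and
\begin{equation}\label{hess}
J''(v)[\xi,\xi]=\int\big(|\nabla\xi|^2+(V_v-pv_+^{p-1})\xi^2\big)+2\kappa D(\rho_\e v\xi).
\end{equation}

\subsection{Configurations and frequencies}
For $n\in\{k-1,k\}$ let
\[
\cO_n=\{X=(x_1,\dots,x_n)\in\Lambda_1^n:\ |x_i-x_j|>\delta\ell/2\text{ for }i\neq j\}.
\]
A ball of radius $t$ contains at most $C(1+kt^3)$ points of $X\in\cO_n$. Therefore, for every $x\in\R^3$,
\begin{equation}\label{pack}
\frac1k\sum_{i:\,|x-x_i|\geq\delta\ell/8}\frac1{|x-x_i|^\alpha}\leq
\begin{cases}C,&\alpha=1,2,\\ C\log k,&\alpha=3.\end{cases}
\end{equation}
If the peak at $x_i$ has the profile $U_{\omega_i}$, the other peaks create at $x_j$ the potential
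\[
T_j(\omega)=\frac{m\rho(x_j)}k\sum_{i\neq j}\rho(x_i)\,\omega_i^{s-1}G(x_i-x_j).
\]

\begin{lemma}\label{Lfreq}[{\bf Self-consistent frequencies}]
For $X\in\cO_n$ the map $T$ has a unique fixed point $\omega(X)\in(0,\infty)^n$. It is continuous in $X$, and $c\leq\omega_j(X)\leq C$. If $\tilde\omega_j=(1+o(1))T_j(\tilde\omega)$ uniformly in $j$, then $\tilde\omega_j=\omega_j(X)+o(1)$ uniformly in $j$.
\end{lemma}

\begin{proof}
For the complete metric $\max_j|\log\omega_j-\log\omega_j'|$, the map $T$ is a contraction with constant $|s-1|<\frac12$. By \eqref{pack}, $c\leq T_j(1,\dots,1)\leq C$. All the statements follow.
\end{proof}

\subsection{Pinned solutions}
Given $X\in\cO_n$, set $\omega_j=\omega_j(X)$, $y_j=x_j/\e$, $\chi=\chi_0(\cdot/R)$, and
\[
z_j=(\chi U_{\omega_j})(\cdot-y_j),\qquad z_X=\sum_jz_j,\qquad Z_j^a=Z^a(\cdot-y_j).
\]
We call $\cB_j=B_{2R}(y_j)$ the $j$-th \emph{cell}. The cells are at mutual distance at least $c\ell/\e\gg R$. Let $\cB=\bigcup_j\cB_j$ and $\cB'=\bigcup_jB_R(y_j)$. We work in the space
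\[
H_X=\Big\{v\in H^1(\R^3):\int vZ_j^a=0\text{ for all }j,a\Big\},\qquad
\|v\|^2=\int(|\nabla v|^2+\e^2v^2)+\int_{\cB}v^2 .
\]
Write $\psi_v^{\rm out}=\kappa\,G*(\rho_\e v^2\mathbf 1_{\R^3\setminus\cB})$. For $\sigma>0$ let $\cN_X(\sigma)$ be the set of $v\in H_X$ such that
\begin{enumerate}[(a)]
\item $\|v-z_X\|_{L^\infty(\cB_j)}\leq\sigma$ and $\|v-z_X\|_{L^2(\cB_j)}\leq\sigma$ for every $j$;
\item $|v|\leq\sigma\e^2$ outside $\cB$;
\item $\psi_v^{\rm out}\leq\sigma$ in $\cB$.
\end{enumerate}
This set is closed and convex, and it contains $z_X$.

Let $\sigma$ be small and $v\in\cN_X(\sigma)$. Each cell carries a charge $\int_{\cB_j}\rho_\e v^2\geq c$, so that
\begin{equation}\label{low}
\psi_v(y)\geq\frac c{1+\e|y|}\quad\text{in }\R^3,\qquad\text{and in particular}\quad V_v\geq c\quad\text{in }\e^{-1}\Lambda_2 .
\end{equation}
If $y\in\cB_j$, $y'\in\cB_i$ and $i\neq j$, then $\kappa G(y-y')=\frac1kG(x_i-x_j)(1+o(1))$. The potential of $\cB_j$ itself is $O(\kappa)$. Thus, by \eqref{pack},
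\begin{equation}\label{pot}
V_v=\frac{\rho(x_j)}k\sum_{i\neq j}\rho(x_i)G(x_i-x_j)\int_{\cB_i}v^2+\rho_\e\psi_v^{\rm out}+o(1)\qquad\text{in }\cB_j .
\end{equation}
By \eqref{Uid} and the definition of $\omega(X)$, this gives
\begin{equation}\label{pot2}
|V_v-\omega_j|\leq C\sigma+o(1)\qquad\text{in }\cB_j .
\end{equation}
Finally, by (a), (b) and \eqref{low}, for small $\sigma$ and large $k$,
\begin{equation}\label{out}
pv_+^{p-1}\leq\tfrac12V_v\qquad\text{outside }\textstyle\bigcup_jB_{R/2}(y_j).
\end{equation}

We split $H_X=\mathcal Y\oplus\mathcal Z$, where $\mathcal Z$ is the span of $z_1,\dots,z_n$ and $\mathcal Y=\{\eta\in H_X:\int\eta z_j^p=0\text{ for all }j\}$. For $\xi=\eta+\zeta$ with $\eta\in\mathcal Y$ and $\zeta\in\mathcal Z$, we write $\xi^*=\eta-\zeta$.

\begin{lemma}\label{Lhess}[{\bf Saddle structure}]
If $\sigma$ is small and $k$ is large, then for all $v\in\cN_X(\sigma)$ and $\xi\in H_X$,
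\[
J''(v)[\xi,\xi^*]\geq c\|\xi^*\|^2+c\,|J''(v)[\xi,\xi]| .
\]
\end{lemma}

\begin{proof}
Denote by $q$ the first integral in \eqref{hess}, and let $\eta\in\mathcal Y$. Choose a smooth partition $\theta_0^2+\sum_j\theta_j^2=1$ in which, for $j\geq1$, $\theta_j$ equals $1$ in $B_{R/2}(y_j)$ and is supported in $B_R(y_j)$, and all gradients are $O(1/R)$. Then
\[
q(\eta)\geq q(\theta_0\eta)+\sum_{j\geq1}q(\theta_j\eta)-CR^{-2}\int_\cB\eta^2 .
\]
By \eqref{out}, $q(\theta_0\eta)\geq\int|\nabla(\theta_0\eta)|^2+\frac12V_v\theta_0^2\eta^2$. For $j\geq1$ we have $\int\theta_j\eta Z_j^a=0$. Since $\int\eta z_j^p=0$, we also have $|\int\theta_j\eta\,U^p_{\omega_j}(\cdot-y_j)|\leq o(1)\|\eta\|_{L^2(\cB_j)}$. Therefore \eqref{coer}, \eqref{pot2} and (a) give
\[
q(\theta_j\eta)\geq(c-C\sigma-o(1))\|\theta_j\eta\|_{H^1}^2-o(1)\|\eta\|^2_{L^2(\cB_j)} .
\]
Summing, we get $q(\eta)\geq c\|\eta\|^2$, and so
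\begin{equation}\label{posY}
J''(v)[\eta,\eta]\geq c\|\eta\|^2+2\kappa D(\rho_\e v\eta).
\end{equation}

Now let $\zeta=\sum_ja_jz_j$. The inequality $2|v\zeta|(y)\,|v\zeta|(y')\leq\zeta^2(y)v^2(y')+\zeta^2(y')v^2(y)$ gives
\begin{equation}\label{schur}
\kappa D(\rho_\e v\zeta)\leq\int\rho_\e\psi_v\zeta^2\leq\int V_v\zeta^2\leq C\|\zeta\|^2 .
\end{equation}
By \eqref{Uid},
\[
\int\big(|\nabla U_\omega|^2+3\omega U_\omega^2-pU_\omega^{p+1}\big)=-\frac{2(p-2)(p+3)}{5-p}\,m\omega^s<0 .
\]
Together with \eqref{pot2}, (a) and \eqref{schur}, this yields
\begin{equation}\label{negZ}
J''(v)[\zeta,\zeta]\leq-(c-C\sigma-o(1))\sum_ja_j^2\leq-c\|\zeta\|^2 .
\end{equation}

Since $\zeta$ is supported in $\cB$, the local part of $J''(v)[\eta,\zeta]$ is at most $C\|\eta\|\|\zeta\|$ in absolute value. By the Cauchy-Schwarz inequality for $D$ and by \eqref{schur}, its nonlocal part is at most $C(\kappa D(\rho_\e v\eta))^{1/2}\|\zeta\|$. Thus $|J''(v)[\eta,\zeta]|$ is bounded by a constant times
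\[
J''(v)[\eta,\eta]-J''(v)[\zeta,\zeta]=J''(v)[\xi,\xi^*],
\]
and the lemma follows from \eqref{posY} and \eqref{negZ}.
\end{proof}

\begin{lemma}\label{Lapriori}[{\bf Improved estimates}]
If $\sigma$ is small, the following holds for large $k$. Let $\tau\in[0,1]$, and let $v\in\cN_X(\sigma)$ satisfy
\begin{equation}\label{homot}
J'(v)=(1-\tau)J'(z_X)\qquad\text{on }H_X .
\end{equation}
Then $v\in\cN_X(o(1))$, $|v(y)|\leq Ce^{-\gamma|y-y_j|}$ in $\cB_j$, and
\begin{equation}\label{tail}
\sup_{\R^3\setminus\cB'}|v|+\int_{\R^3\setminus\cB'}(|\nabla v|^2+V_vv^2)+\sup_{\e^{-1}\Lambda_2}\kappa\,G*(\rho_\e v^2\mathbf 1_{\R^3\setminus\cB'})=O(k^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{homot} means that, for some real numbers $c_j^a$,
\begin{equation}\label{proj}
-\Delta v+V_vv-v_+^p=(1-\tau)f+\sum_{j,a}c_j^aZ_j^a,\qquad f=-\Delta z_X+V_{z_X}z_X-z_X^p .
\end{equation}
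The function $f$ vanishes outside $\cB$. By \eqref{pot}, $V_{z_X}=\omega_j+o(1)$ in $\cB_j$. Hence $|f|\leq o(1)e^{-\gamma|y-y_j|}$ in $\cB_j$, if $\gamma>0$ is small. Testing \eqref{proj} with $Z_j^a$ gives $|c_j^a|\leq C$.

\smallskip\noindent{\bf Claim 1.} \emph{The decay estimate and \eqref{tail} hold.}

By \eqref{low} we may assume that $V_v\geq4\gamma^2$ in $\e^{-1}\Lambda_2$. For $\sigma$ small and a fixed large $L>2$, we have $v_+^{p-1}\leq\gamma^2$ in $\mathcal D=\R^3\setminus\bigcup_j\overline{B_L(y_j)}$. By Kato's inequality,
\[
\mathcal L|v|\leq|f|\quad\text{in }\mathcal D,\qquad\text{where }\mathcal L=-\Delta+V_v-v_+^{p-1}.
\]
The zeroth order coefficient of $\mathcal L$ is at least $3\gamma^2$ in $\mathcal D\cap\e^{-1}\Lambda_2$, and at least $\e^2/2$ outside $\e^{-1}\Lambda_2$. Let $\Theta=\sum_je^{-\gamma|y-y_j|}$. Then $\mathcal L\Theta\geq2\gamma^2\Theta$ in the first region, and $\mathcal L\Theta\geq-\gamma^2ke^{-c/\e}$ in the second. The comparison principle gives
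\[
|v|\leq C\big(\Theta+k\e^{-2}e^{-c/\e}\big)\qquad\text{in }\R^3 .
\]
This proves the decay in the cells. It also shows that $|v|=O(k^{-\infty})$ outside $\bigcup_jB_{R/2}(y_j)$.

Next, test \eqref{proj} with $\theta_0^2v$, where $\theta_0$ is as in the proof of Lemma \ref{Lhess}. By \eqref{out},
\[
\int|\nabla(\theta_0v)|^2+\frac12\int V_v\theta_0^2v^2\leq\int\big(|\nabla\theta_0|^2v^2+\theta_0^2|fv|\big)=O(k^{-\infty}).
\]
This bounds the second term in \eqref{tail}. With \eqref{low} it also gives $\int_{\R^3\setminus\cB'}\rho_\e v^2/(1+\e|y'|)\dif y'=O(k^{-\infty})$. If $y\in\e^{-1}\Lambda_2$ and $|y-y'|\geq1$, then $G(y-y')\leq C/(1+\e|y'|)$. In $B_1(y)\setminus\cB'$ we have $\rho_\e v^2=O(k^{-\infty})$. This bounds the third term.

\smallskip\noindent{\bf Claim 2.} \emph{Let $\tilde\omega_j=V_v(y_j)$. Then $v-U_{\tilde\omega_j}(\cdot-y_j)\to0$ in $L^\infty(\cB_j)$ and in $L^2(\cB_j)$, uniformly in $j$.}

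By \eqref{pot} and \eqref{tail}, $V_v=\tilde\omega_j+o(1)$ in $\cB_j$. Take any sequence $k\to\infty$ and any choice of $X,j,\tau,v$. Along a subsequence, $\tilde\omega_j\to\tilde\omega$ and $v(y_j+\cdot)\to w$ in $C^1_{\rm loc}$. By Claim 1 the convergence also holds in the two norms of the statement. The limit $w\in H^1$ satisfies
\[
-\Delta w+\tilde\omega w-w_+^p=\sum_ac^aZ^a,\qquad\int wZ^a=0,\qquad\|w-U_{\tilde\omega}\|_{L^\infty}\leq C\sigma,
\]
where we used (a) and \eqref{pot2}. Hence $\xi=w-U_{\tilde\omega}$ is $L^2$-orthogonal to each $Z^a$. For every $\xi'$ with the same property, the bilinear form of $Q_{\tilde\omega}$ satisfies $|Q_{\tilde\omega}(\xi,\xi')|\leq C\sigma\|\xi\|_{L^2}\|\xi'\|_{L^2}$. Write $\xi=\eta+tU_{\tilde\omega}$ with $\int\eta U_{\tilde\omega}^p=0$, and choose $\xi'=\eta-tU_{\tilde\omega}$. By \eqref{coer} and $Q_{\tilde\omega}(U_{\tilde\omega})<0$, we find $\xi=0$ if $\sigma$ is small. This proves the claim.

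\smallskip\noindent{\bf Conclusion.}
By Claim 2, $\int_{\cB_i}v^2=m\tilde\omega_i^{s-1}+o(1)$. So \eqref{pot} reads $\tilde\omega_j=T_j(\tilde\omega)+o(1)$, and Lemma \ref{Lfreq} gives $\tilde\omega_j=\omega_j+o(1)$. Thus (a) holds with $o(1)$ in place of $\sigma$. The same is true of (b) and (c), by \eqref{tail}.
\end{proof}

From now on $\sigma$ is fixed so that both lemmas apply.

\begin{proposition}\label{Ppin}[{\bf The reduced energy}]
For large $k$ and every $X\in\cO_n$, the restriction of $J$ to $H_X$ has exactly one critical point $v_X$ in $\cN_X(\sigma)$. The function $\cE_n(X)=J(v_X)$ has the following properties.
\begin{enumerate}[(i)]
\item If $\tilde v\in\cN_X(\sigma)$ and $|J'(\tilde v)\xi|\leq r\|\xi\|$ for all $\xi\in H_X$, then $|J(\tilde v)-\cE_n(X)|\leq Cr^2$.
\item $\cE_n\in C^1(\cO_n)$, and if $\nabla\cE_n(X)=0$ then $v_X$ is a positive solution of \eqref{res}.
\end{enumerate}
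\end{proposition}

\begin{proof}
Let $v,\tilde v\in\cN_X(\sigma)$ and $\xi=\tilde v-v$. The segment joining $v$ to $\tilde v$ lies in $\cN_X(\sigma)$, so Lemma \ref{Lhess} gives
\begin{equation}\label{mono}
(J'(\tilde v)-J'(v))\xi^*\geq c\|\xi^*\|^2+c\int_0^1|J''(v+t\xi)[\xi,\xi]|\dif t .
\end{equation}
This proves uniqueness. If $v$ is critical on $H_X$ and $\tilde v$ is as in (i), then \eqref{mono} gives $\|\xi^*\|\leq Cr$. The integral in \eqref{mono} is then at most $Cr^2$, and (i) follows from Taylor's formula.

For existence, let $\mathcal T$ be the set of $\tau\in[0,1]$ for which \eqref{homot} has a solution in $\cN_X(\sigma)$. It contains $0$, with solution $z_X$. By \eqref{mono}, for fixed $k$ the solution is a Lipschitz function of $\tau\in\mathcal T$ with values in $H^1$. Hence $\mathcal T$ is closed.

By Lemma \ref{Lhess}, the symmetric form $J''(v)$ defines an isomorphism of $H_X$ onto its dual. So the implicit function theorem continues any solution to nearby values of $\tau$. The continuation is continuous in $H^1$. By \eqref{proj} it is also continuous in $H^2\subset L^\infty$. Lemma \ref{Lapriori} shows that the solution we started from lies in $\cN_X(\sigma/2)$, so the nearby ones lie in $\cN_X(\sigma)$. Hence $\mathcal T$ is open, and $1\in\mathcal T$.

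In the same way, we apply the implicit function theorem to the system
\[
J'(v)=\sum_{j,a}c_j^aZ_j^a,\qquad\int vZ_j^a=0,
\]
with unknowns $(v,c_j^a)$ and parameter $X$. It gives a $C^1$ branch through $v_X$, which is continuous in $H^2$. By Lemma \ref{Lapriori} and the continuity of $X\mapsto z_X$, this branch stays in $\cN_{\tilde X}(\sigma)$ for $\tilde X$ near $X$. By uniqueness it is $\tilde X\mapsto v_{\tilde X}$. Differentiating the constraints, we obtain
\[
\frac{\partial\cE_n}{\partial x_j^b}=\sum_{i,a}c_i^a\int Z_i^a\frac{\partial v_X}{\partial x_j^b}=\frac1\e\sum_ac_j^a\int v_X\,\partial_bZ_j^a .
\]
By \eqref{transv} and Lemma \ref{Lapriori}, the matrix $(\int v_X\,\partial_bZ_j^a)_{a,b}$ is invertible. So all the multipliers vanish at a critical point of $\cE_n$, and $v_X$ solves \eqref{res}. Testing with the negative part of $v_X$ and using the strong maximum principle, we get $v_X>0$.
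\end{proof}

\subsection{The cost of one more peak}
For $X\in\cO_n$ let
\[
\hat v_X=\sum_j\chi(\cdot-y_j)\,v_X,\qquad\Psi_X(x)=\psi_{\hat v_X}(x/\e).
\]
Then $\Psi_X=G*\nu_X$, where $\nu_X$ is a nonnegative measure with bounded density, supported in the balls $\overline{B_{2\e R}(x_j)}$. By Lemma \ref{Lapriori},
\begin{equation}\label{charge}
\nu_X\big(B_{2\e R}(x_j)\big)=\frac1k\big(m\rho(x_j)\omega_j(X)^{s-1}+o(1)\big).
\end{equation}

\begin{proposition}\label{Pins}[{\bf Insertion formula}]
Let $X=(X',x)\in\cO_k$ and $\bar\omega=\e^2+\rho(x)\Psi_{X'}(x)$. Then $\omega(X)=(\omega(X'),\bar\omega)+o(1)$ in every component, and
\[
\cE_k(X)=\cE_{k-1}(X')+e\big(\bar\omega,\kappa\rho(x)^2\big)+o(k^{-2/3}).
\]
\end{proposition}

\begin{proof}
The new point changes each $T_i$ by $O(1/(k\ell))=o(1)$. By \eqref{charge}, $\bar\omega=T_k(\omega(X'),\bar\omega)+o(1)$. So the first statement follows from Lemma \ref{Lfreq}.

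Write $v=v_{X'}$ and $\hat v=\hat v_{X'}$. We have $0\leq\kappa D(\rho_\e v^2)-\kappa D(\rho_\e\hat v^2)\leq2\int\rho_\e\psi_v(v^2-\hat v^2)$. Hence \eqref{tail} and \eqref{out} give
\begin{equation}\label{cut}
J(\hat v)=\cE_{k-1}(X')+O(k^{-\infty}),\qquad-\Delta\hat v+V_{\hat v}\hat v-\hat v_+^p=\sum_{i<k,\,a}c_i^aZ_i^a+r_0,
\end{equation}
where $r_0$ is supported in the cells of $X'$ and $\|r_0\|_{L^2}=O(k^{-\infty})$. Put
\[
\lambda=\kappa\rho(x)^2,\qquad W=W_{\bar\omega,\lambda},\qquad y=x/\e,\qquad w=(\chi W)(\cdot-y),\qquad\tilde v=\hat v+w .
\]
The supports of $\hat v$ and $w$ are disjoint, and $\tilde v\in H_X$ vanishes outside the cells of $X$. By the first statement and because $\lambda\to0$, we have $\tilde v\in\cN_X(\sigma)$.

By \eqref{pack} and \eqref{charge}, $|\nabla\Psi_{X'}|\leq C$ and $|D^2\Psi_{X'}|\leq C\log k$ in $B_{2\e R}(x)$. So, for $|z|\leq2R$,
\begin{align*}
V_{\hat v}(y+z)&=\bar\omega+\e\,(b,z)+O(\e^2|z|^2\log k)\qquad\text{with }|b|\leq C,\\
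\rho_\e(y+z)&=\rho(x)+\e\,(\nabla\rho(x),z)+O(\e^2|z|^2).
\end{align*}
We insert these expansions in the identity
\[
J(\tilde v)=J(\hat v)+\frac12\int(|\nabla w|^2+V_{\hat v}w^2)+\frac\kappa4D(\rho_\e w^2)-\frac1{p+1}\int w^{p+1}.
\]
The terms of order $\e$ vanish because $\chi W$ is even. Therefore
\begin{equation}\label{Jt}
J(\tilde v)=\cE_{k-1}(X')+e(\bar\omega,\lambda)+O(\e^2\log k).
\end{equation}

It remains to estimate $J'(\tilde v)$ on $H_X$. In the new cell the same expansions give
\[
|V_{\tilde v}(y+z)-\bar\omega-\lambda(G*W^2)(z)|\leq C\e(1+|z|).
\]
So the $L^2$ norm of $-\Delta w+V_{\tilde v}w-w^p$ is $O(\e)$. In the cell of $x_i$, $i<k$, the only term not already present in \eqref{cut} is $\rho_\e\psi_w\hat v$. There we have $\psi_w\leq C/(k|x-x_i|)$. The multipliers in \eqref{cut} do not act on $H_X$. Thus Proposition \ref{Ppin}(i) applies with
\[
r^2=C\e^2+\frac C{k^2}\sum_{i<k}\frac1{|x-x_i|^2}\leq C\Big(\e^2+\frac1k\Big).
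\]
Since $\e/\ell$ is a negative power of $k$, we have $\e^2\log k+1/k=o(k^{-2/3})$. The formula now follows from \eqref{Jt}.
\end{proof}

\section{Existence: the case $p\in(2,3)$}\label{S4}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume first that $\rho$ is bounded. Let $\theta$ be given by Lemma \ref{Lwell}. Take $\delta$ so small that $\frac43\pi\delta^3\leq\min\{\theta,|\Lambda|/2\}$, and that the compact set
\[
\cX_k=\{X\in\overline\Lambda^{\,k}:|x_i-x_j|\geq\delta\ell\text{ for }i\neq j\}\subset\cO_k
\]
is nonempty for large $k$. One more restriction on $\delta$ will be made in Claim 3. The constants $c_0,C_0$ below \emph{do not depend on $\delta$}. All statements hold for $k$ large, depending on $\delta$.

Let $X$ be any minimiser of $\cE_k$ on $\cX_k$, and let $\omega_j=\omega_j(X)$. Fix $j$, let $X^j$ be $X$ without the point $x_j$, and put
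\[
\Psi_j=\Psi_{X^j},\qquad A_j=\{x\in\overline\Lambda:|x-x_i|\geq\delta\ell\text{ for all }i\neq j\}.
\]
Then $|\Lambda\setminus A_j|\leq\frac43\pi\delta^3$. We may move $x_j$ to any $x\in A_j$ without leaving $\cX_k$. By uniqueness, $\cE_k$ does not depend on the order of the points. So minimality and Proposition \ref{Pins} give
\begin{equation}\label{minim}
e\big(\e^2+\rho\Psi_j,\kappa\rho^2\big)\geq h_j-o(k^{-2/3})\qquad\text{on }A_j,
\end{equation}
where $h_j$ is the value of the left-hand side at $x_j$. By \eqref{emono}, the equation $e(\Omega_j(\lambda),\lambda)=h_j$ defines a function $\Omega_j$ for small $\lambda\geq0$. It is bounded in $C^2$, and $\Omega_j(0)=\omega_j+o(1)$. Set
\[
g_j=\frac{\Omega_j(\kappa\rho^2)-\e^2}\rho,\qquad F_j=\Psi_j-g_j .
\]
Using $\kappa\to0$, \eqref{emono} and \eqref{minim}, we find
\begin{equation}\label{F}
\Big\|g_j-\frac{\omega_j}\rho\Big\|_{C^2(\overline\Lambda)}=o(1),\qquad F_j(x_j)=0,\qquad F_j\geq-o(k^{-2/3})\quad\text{on }A_j .
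\end{equation}

\smallskip\noindent{\bf Claim 1.} \emph{$c_0\leq\omega_j\leq C_0$ for every $j$.}

Let $M=\frac mk\sum_i\rho(x_i)\omega_i^{s-1}$. Since $\Lambda$ is bounded, $\omega_j=T_j(\omega)\geq c_0M$. On the other hand, we integrate the last inequality in \eqref{F} over $A_j$. As $|A_j|\geq|\Lambda|/2$, \eqref{charge} gives
\[
c_0\omega_j\leq\int_\Lambda\Psi_j+o(1)\leq C_0M+o(1).
\]
By Lemma \ref{Lfreq} the terms $o(1)$ can be absorbed, so $c_0M\leq\omega_j\leq C_0M$ for all $j$. The definition of $M$ now gives $c_0M^{s-1}\leq M\leq C_0M^{s-1}$. The claim follows because $s<2$.

\smallskip\noindent{\bf Claim 2.} \emph{If $x\in\overline\Lambda$ and $F_j(x)\leq0$, then $\operatorname{dist}(x,\partial\Lambda)>\theta$.}

By \eqref{F}, the superharmonic function $\Psi_j/\omega_j$ satisfies the hypothesis of Lemma \ref{Lwell}. Hence $\rho\Psi_j\geq(1+\theta)\omega_j$ at all points of $\overline\Lambda$ within distance $\theta$ of $\partial\Lambda$. At these points $F_j>0$, again by \eqref{F}.

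\smallskip\noindent{\bf Claim 3.} \emph{If $\delta$ is small enough, then $F_j\geq-o(k^{-2/3})$ on $\overline\Lambda$, and $|x_j-x_i|>\delta\ell$ for all $i\neq j$.}

Let $F_*=\min_{\overline\Lambda}F_j\leq0$. Consider a point $x\in\overline\Lambda$ such that
\begin{equation}\label{bad}
F_j(x)\leq0\qquad\text{and}\qquad|x-x_i|\leq\delta\ell\ \text{ for some }i\neq j .
\end{equation}
Put $t=4\delta\ell$. By Claim 2, $\overline{B_t(x)}\subset\Lambda$. Green's formula gives
\[
F_j(x)=\frac1{4\pi t^2}\int_{\partial B_t(x)}F_j+\int_{B_t(x)}\Big(G(x-x')-\frac1{4\pi t}\Big)(-\Delta F_j)(x')\dif x' .
\]
The kernel is nonnegative and its integral is $t^2/6$. By \eqref{F} and Claim 1, $-\Delta F_j\geq\nu_{X^j}-C_0$. The ball $B_{2\e R}(x_i)$ lies in $B_{t/2}(x)$, where the kernel is at least $1/(16\pi\delta\ell)$. By \eqref{charge}, Proposition \ref{Pins} and Claim 1, this ball has $\nu_{X^j}$-measure at least $c_0/k$. Therefore
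\[
F_j(x)\geq F_*+\Big(\frac{c_0}{16\pi\delta}-\frac83C_0\delta^2\Big)k^{-2/3}\geq F_*+k^{-2/3},
\]
where the last inequality is our final restriction on $\delta$.

A minimum point of $F_j$ therefore cannot satisfy \eqref{bad}. So it lies in $A_j$, and \eqref{F} gives $F_*\geq-o(k^{-2/3})$. It follows that $F_j(x_j)=0<F_*+k^{-2/3}$. Hence $x_j$ does not satisfy \eqref{bad} either, and the claim is proved.

\smallskip
By Claims 2 and 3, every minimiser $X$ lies in the interior of $\cX_k$. So $v_X$ is a positive solution of \eqref{res}, by Proposition \ref{Ppin}(ii).

\smallskip\noindent{\bf Claim 4.} \emph{As $k\to\infty$, we have $\max_j|\omega_j-\Omega|\to0$ and $\frac1k\sum_j\delta_{x_j}\to\mu_\rho$.}

Along a subsequence, $\frac1k\sum_j\delta_{x_j}\to\mu$ and $\frac mk\sum_j\rho(x_j)\omega_j^{s-1}\delta_{x_j}\to\nu$ weakly. By the separation of the points, $\nu$ has a bounded density. By \eqref{charge}, $\nu_{X^j}\to\nu$ uniformly in $j$. For any $x$ and any fixed $t>0$, the part of $\Psi_j(x)$ due to the charge in $B_t(x)$ is at most $Ct^2+o(1)$. Indeed, the nearest peak contributes $O(\kappa)$, and the others are estimated as in \eqref{pack}. Hence $\Psi_j\to\Psi=G*\nu$ uniformly on $\overline\Lambda$, uniformly in $j$.

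By \eqref{F} and Claim 3,
\[
\min_{\overline\Lambda}\rho\Psi\geq\omega_j-o(1),\qquad\rho(x_j)\Psi(x_j)=\omega_j+o(1).
\]
So all the $\omega_j$ tend to $\Omega'=\min_{\overline\Lambda}\rho\Psi>0$, and $\rho\Psi=\Omega'$ on $\operatorname{supp}\nu$. Thus $\nu/\Omega'$ solves \eqref{obst}. If $\nu_1,\nu_2$ both solve \eqref{obst}, then
\[
D(\nu_1-\nu_2)=\int(G*\nu_1-G*\nu_2)\dif(\nu_1-\nu_2)\leq0,
\]
and so $\nu_1=\nu_2$. Hence $\Omega'\nu_\rho=\nu=m(\Omega')^{s-1}\rho\mu$. Since $\mu$ is a probability measure, this gives $\mu=\mu_\rho$ and $\Omega'=\Omega$. The limits do not depend on the subsequence. The argument also allows the values of $\rho$ away from $\overline\Lambda_2$ to vary with $k$, so the convergence is uniform with respect to them.

\smallskip\noindent{\bf Conclusion.}
For bounded $\rho$, let $u_k(x)=\e^{-2/(p-1)}v_X(x/\e)$. Statement (i) holds by construction. Statements (ii) and (iii) follow from Lemma \ref{Lapriori} and Claim 4. For a solution of \eqref{res},
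\[
J(v)=\frac{p-1}{2(p+1)}\int v^{p+1}-\frac14\int\rho_\e\psi_vv^2 .
\]
The region outside the cells contributes $O(k^{-\infty})$, by \eqref{tail} and \eqref{out}. In each cell we have $\rho_\e\psi_v=\Omega+o(1)$. So, by \eqref{Uid}, each cell contributes $\big(\frac{p-1}{5-p}-\frac14\big)m\Omega^s+o(1)$. Since $k\e^{-2s}=k^{4(p-1)/(5p-9)}$, this proves (iv).

Finally, let $\rho$ be only locally bounded. We apply what precedes to $\rho^{(N)}=\min\{\rho,N\}$, for $N$ so large that $\rho^{(N)}=\rho$ near $\overline\Lambda_2$. None of the thresholds or estimates depends on $N$. Fix a large $k$, and let $v^{(N)}$, $\psi^{(N)}$, $X^{(N)}$ be the resulting solutions, potentials and configurations. Then
\[
\int\big(|\nabla v^{(N)}|^2+\e^2(v^{(N)})^2\big)+\frac1\kappa\int|\nabla\psi^{(N)}|^2=\int(v^{(N)})^{p+1}\leq Ck .
\]
Along a subsequence $N\to\infty$, the configurations converge and $(v^{(N)},\psi^{(N)})\rightharpoonup(v,\psi)$ in $H^1\times D^{1,2}$. By elliptic estimates the convergence is also locally uniform. By Fatou's lemma $D(\rho_\e v^2)<\infty$. Since $\psi\in D^{1,2}$ solves $-\Delta\psi=\kappa\rho_\e v^2$, we have $\psi=\psi_v$. So $v$ is a finite energy solution of \eqref{res}. The estimates in the cells pass to the limit by local uniform convergence, and those outside the cells by pointwise convergence and Fatou's lemma. In particular $v\not\equiv0$, so $v$ and $\psi$ are positive, and (i)--(iv) hold as before. The limit points remain in $\Lambda$ by Claim 2.
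\end{proof}

\subsection{Proof of Corollary \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $\rho\in\mathcal P$ and $\eta>0$, and let $x_0$ be the centre of $B$. Choose $r_2$ such that $\overline{B_{3r_2}(x_0)}\subset B$ and $|\rho-\rho(x_0)|\leq\eta$ in $B_{3r_2}(x_0)$. Choose $r_1<r_2$ such that $(\rho(x_0)+\eta)/r_2>\rho(x_0)/r_1$. Let $\bar\rho$ be a smooth function with values in $[\rho(x_0),\rho(x_0)+\eta]$, equal to $\rho(x_0)$ in $B_{r_1}(x_0)$ and to $\rho(x_0)+\eta$ outside $B_{r_2}(x_0)$. With a cut-off function, we glue $\bar\rho$ in $B_{2r_2}(x_0)$ to $\rho$ outside $B_{3r_2}(x_0)$. The result is an element of $\mathcal P$ which satisfies \eqref{ball} and lies within $2\eta$ of $\rho$. So the densities satisfying (W) are dense in $\mathcal P$, and the first statement follows from Theorem \ref{T1}.

Now let $\rho_0$ be bounded. For $N\in\mathbb N$, let $\mathcal P_N$ be the set of $\rho\in\mathcal P$ for which \eqref{SP} has a positive solution of energy greater than $N$. We claim that every $\rho\in\mathcal P$ satisfying (W) is an interior point of $\mathcal P_N$.

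Fix $k$ so large that $\e^{-2s}\min_{\cX_k}\cE_k>N$. We have shown that all the minimisers are interior, so $\min_{\partial\cX_k}\cE_k>\min_{\cX_k}\cE_k$. The functional $J$ depends smoothly on the density in $L^\infty$. We apply the implicit function theorem as in Proposition \ref{Ppin}, with the density as a further parameter. Since $\cX_k$ is compact, the family $X\mapsto v_X$ persists as a $C^1$ family near $\cX_k$ for all nearby densities, and it changes uniformly little in $H^1$. The perturbed reduced energy still has an interior minimum, at a level greater than $\e^{2s}N$. The matrices $(\int v_X\,\partial_bZ_j^a)_{a,b}$ remain invertible, so the multipliers vanish at this minimum. We obtain a positive solution, and the claim is proved.

Thus each $\mathcal P_N$ contains an open dense set. The space $\mathcal P$ is an open subset of a complete metric space, so Baire's theorem completes the proof.
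\end{proof}

\section{A priori bounds: the case $p\notin[2,3]$}\label{S5}

Let $u\in E(\R^3)$ be a positive solution of \eqref{SP} and let $\phi=\phi_u$. Both functions are of class $C^1$, see \cite[Section 2.2]{MT}. Set
\[
\mathsf A=\int|\nabla u|^2,\qquad\mathsf M=\int u^2,\qquad\mathsf D=\int\rho\phi u^2=\int|\nabla\phi|^2,\qquad\mathsf B=\int u^{p+1}.
\]
Testing the two equations with $u$, as in \cite{Li,R}, gives
\begin{equation}\label{neh}
\mathsf A+\mathsf M+\mathsf D=\mathsf B,\qquad\int\rho u^3=\int\nabla u\cdot\nabla\phi\leq\frac12(\mathsf A+\mathsf D).
\end{equation}
For $\rho\in C^1(\R^3)$, the Pohozaev identity \cite[Lemma 2.2]{MT} reads
\begin{equation}\label{poh}
\frac12\mathsf A+\frac32\mathsf M+\frac54\mathsf D+\frac12\int(x,\nabla\rho)\phi u^2=\frac3{p+1}\mathsf B .
\end{equation}
The integral converges absolutely if $(x,\nabla\rho)\geq0$ outside a compact set.

\subsection{A universal estimate}
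The next lemma uses the doubling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

\begin{lemma}\label{Luniv}[{\bf Pointwise bound by the potential}]
Let $p\in(1,5)$. There is a constant $C_p$, depending only on $p$, with the following property. If $\rho>0$ and $|\nabla\rho|\leq a\rho$ with $a\geq1$, then every positive solution of \eqref{SP} in $E(\R^3)$ satisfies
\[
u^{p-1}\leq C_p(a^2+\rho\phi)\qquad\text{in }\R^3 .
\]
\end{lemma}

\begin{proof}
Put $N=u^{(p-1)/2}$. If the lemma fails, then for every $n$ there are $\rho,a,u$ and a point $x$, all depending on $n$, such that $N(x)^2\geq n^2(a^2+\rho(x)\phi(x))$. Let $L=\sqrt n$. We look for a point $y$ with
\[
N(y)\geq N(x),\qquad|y-x|\leq2L/N(x),\qquad N\leq2N(y)\ \text{ in }B_{L/N(y)}(y).
\]
Start from $y=x$. Whenever the last property fails, move to a point of that ball where $N>2N(y)$. The steps form a geometric series, and the process stops because $N$ is locally bounded.

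Set $h=1/N(y)\leq1/(na)$, and
\[
w(z)=\frac{u(y+hz)}{u(y)},\qquad\Phi(z)=h^2\rho(x)\phi(y+hz).
\]
Since $3aL/N(x)\to0$, we have $\rho(y+hz)=(1+o(1))\rho(x)$ for $|z|\leq L$. Hence
\[
-\Delta w+h^2w+(1+o(1))\Phi w=w^p,\qquad0<w\leq2^{\frac2{p-1}}\quad\text{in }B_L,\qquad w(0)=1 .
\]
As $\phi$ is positive and superharmonic, $\phi(x)\geq\frac h{h+|x-y|}\min_{\overline{B_h(y)}}\phi$. Therefore
\[
\min_{\overline{B_1}}\Phi\leq\rho(x)\phi(x)\,h\,(h+|x-y|)\leq\frac{1+2L}{n^2}\to0 .
\]
The mean value inequality on balls centred at a minimum point shows that $\Phi\to0$ in $L^1_{\rm loc}$. So $\Delta w$ is bounded in $L^1_{\rm loc}$. A subsequence of $w$ then converges in $L^1_{\rm loc}$ to a bounded nonnegative solution of $-\Delta w_\infty=w_\infty^p$ in $\R^3$. For $1<p<5$ the only such solution is $0$, by the theorem of Gidas and Spruck \cite{GS}. On the other hand, $-\Delta w\leq C$ and $w(0)=1$, so the mean of $w$ over $B_t$ is at least $1-Ct^2$. This is a contradiction.
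\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{neh} it suffices to bound $\mathsf B$. Below, $C$ may depend on $\rho$ but not on $u$.

(i) For $p\in(1,2)$ we have $t^{p+1}\leq\frac12t^2+Ct^3$ for $t\geq0$. So $u^{p+1}\leq\frac12u^2+\rho u^3$ outside a large ball. Inside that ball $u^{p+1}\leq\rho u^3+C$, because $\rho$ is bounded below there. By \eqref{neh}, $\mathsf B\leq\frac12\mathsf B+C$.

(ii) Let $a\geq1$ be such that $|\nabla\rho|\leq a\rho$, and set $K_p=2C_p$. We use Lemma \ref{Luniv}. Where $\rho\phi\geq a^2$, we have $u^{p+1}\leq2C_p\,\rho\phi u^2$. Where $\rho\phi<a^2$, we have $u\leq C$. At such points $u^{p+1}\leq Cu^3\leq\rho u^3$, provided they lie outside a fixed large ball. By \eqref{neh}, $\mathsf B\leq2C_p\mathsf D+\frac12\mathsf B+C$, that is,
\begin{equation}\label{BD}
\mathsf B\leq4C_p\mathsf D+C .
\end{equation}
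Eliminating $\mathsf A$ from \eqref{neh} and \eqref{poh}, and using $p>3$, we obtain
\[
\int(x,\nabla\rho)\phi u^2=\frac{5-p}{p+1}\mathsf B-2\mathsf M-\frac32\mathsf D\leq\frac12\mathsf B\leq K_p\mathsf D+C .
\]
By hypothesis there are $\eta>0$ and a ball $B$ outside which $(x,\nabla\rho)\geq(K_p+\eta)\rho$. Hence
\[
\eta\,\mathsf D\leq C\int_B\rho\phi u^2+C .
\]
By Lemma \ref{Luniv} and the inequalities of H\"older and Sobolev,
\[
\int_B\rho\phi u^2\leq C\int_B(1+\phi)^{\frac{p+1}{p-1}}\leq C\Big(1+\mathsf D^{\frac{p+1}{2(p-1)}}\Big).
\]
The last exponent is less than $1$ precisely because $p>3$. So $\mathsf D\leq C$, and \eqref{BD} concludes the proof.
\end{proof}

\end{document}
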